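\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\proofname}{\textbf{Proof}}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\tr}{\operatorname{tr}}

\title{Global well-posedness for the Schr\"odinger-KdV system in $L^2\times H^{-1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We prove that the Schr\"odinger-KdV system on the line is globally well-posed in $L^2\times H^{-1}$, for data of any size and all signs of the coupling constants. The exponent $-1$ is optimal, and lies below the limit $-3/4$ of the contraction method. The main new tool is a Lipschitz estimate, with the loss of one derivative, for the forced KdV equation on bounded subsets of $H^{-1}$.
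\end{abstract}

\section{Introduction}
This paper is about the initial value problem
\begin{equation*}\label{model}\tag{S-KdV}
\left\{
\begin{aligned}
&i\p_tu+\p_{xx}u=\alpha uv+\beta|u|^2u,\\
&\p_tv+\p_{xxx}v=\p_x(\gamma|u|^2-v^2/2),\\
&(u,v)|_{t=0}=(u_0,v_0)\in H^{s_1}(\R)\times H^{s_2}(\R),
\end{aligned}\right.
\end{equation*}
which couples a complex short wave $u$ to a real long wave $v$. The constants $\alpha,\beta,\gamma$ are real and $\alpha\gamma\ne0$.

The local theory was developed by Tsutsumi \cite{Ts}, Bekiranov--Ogawa--Ponce \cite{BOP}, Corcho--Linares \cite{CL}, Wu \cite{Wu} and Correia--Linares--Silva \cite{CLS}. Guo--Wang \cite{GW} reached $L^2\times H^{-3/4}$. Ban--Chen--Zhang \cite{BCZ1,BCZ2} found the whole region accessible by contraction:
$$\max\{-3/4,s_1-3\}\le s_2\le\min\{4s_1,s_1+2\},$$
with $s_1\ge0$ if $\beta\neq0$. The global results in \cite{CL,Wu,CLS} need $s_1,s_2>1/2$. They rest on the energy, which is coercive when $\alpha\gamma>0$.

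The KdV flow is not uniformly continuous below $H^{-3/4}$ \cite{CCT}. Nevertheless Killip--Vi\c san \cite{KV} proved that it extends to a jointly continuous map $\R\times H^{-1}\to H^{-1}$. Their proof uses commuting flows, which are not available for \eqref{model}. For this reason, going below $L^2\times H^{-3/4}$ is singled out in \cite{BCZ1} as a difficult problem. Even a given force is an obstacle: Shan's recent work \cite{Sh} on the damped and forced periodic KdV equation in $H^{-1}$ proceeds without uniqueness.

Our main result reaches the optimal regularity for the long wave, globally in time, for every short wave of finite mass.

\begin{thm}\label{main}
\eqref{model} is globally well-posed in $L^2\times H^{-1}$. Precisely, the solutions with data in $H^1\times H^1$ are global, and for every $T>0$ their solution map has a unique continuous extension
$$L^2\times H^{-1}\to C([-T,T];L^2\times H^{-1}).$$
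Moreover $\|u(t)\|_{L^2}=\|u_0\|_{L^2}$ and, with $A=|\gamma|\|u_0\|_{L^2}^2$,
\begin{equation}\label{growth}
\|v(t)\|_{H^{-1}}\le C(1+A+\|v_0\|_{H^{-1}}^2)^{3/2}e^{CA|t|}.
\end{equation}
\end{thm}

\begin{coro}\label{range}
\eqref{model} is globally well-posed in $L^2\times H^{s_2}$ for $-1\le s_2<-1/2$.
\end{coro}

For $u_0=0$ the system is KdV, so by Molinet \cite{Mo} there is no continuous extension when $s_2<-1$. As in \cite{KV}, rough solutions are unique as limits of regular ones. We do not treat $s_1<0$.

The proof rests on a result for the forced equation
\begin{equation}\label{kdv}
\p_tq+\p_{xxx}q=\p_x(3q^2+F),\qquad q(0)=q_0.
\end{equation}
Call a function \emph{smooth} if it is in the Schwartz class $\mathcal S$, or in $C^\infty([0,T];\mathcal S)$. By the classical theory (see \cite{Ka}), real smooth $q_0,F$ give a smooth solution $\Phi(q_0,F)$ on $[0,T]$, which depends smoothly on parameters. The norm $Z$ below is defined in \eqref{defZ}. It is weaker than $L^1_t(L^1_x\cap H^1_x)$.

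\begin{thm}\label{forced}
Let $R>0$ and $0<T\le R$.
\begin{enumerate}
\item[(a)] If $q_0,\phi,F_1,F_2$ are smooth and $\|q_0\|_{H^{-1}},\|q_0+\p_x\phi\|_{H^{-1}},\|F_j\|_Z\le R$, then
$$\|\Phi(q_0+\p_x\phi,F_1)-\Phi(q_0,F_2)\|_{L^\infty_tH^{-1}}\le C_R(\|\phi\|_{H^1}+\|F_1-F_2\|_Z).$$
\item[(b)] For smooth $F$, the map $\Phi(\cdot,F)$ extends continuously from $H^{-1}$ to $C([0,T];H^{-1})$.
\end{enumerate}
\end{thm}

There are two difficulties. First, a perturbation at frequency $N$ of an $H^{-1}$ solution of KdV could, as far as perturbation theory can tell, grow like $e^{CNt}$. We show that it grows at most by a factor $N$. To do so we measure it in a Hilbert--Schmidt norm built from the Lax operator. Second, when $u\in L^2$ the coupling gains exactly one derivative. Thus not even a logarithm can be lost.

Several ideas are borrowed. A priori bounds in $H^{-1}$ go back to \cite{BK,KVZ}, and we use the Gardner variable as in \cite{KKL}. Globalization by the mass of $u$ alone is in the spirit of \cite{CHT}. Lemma \ref{stri} is an endpoint form of the short time Strichartz estimates of \cite{KT}. Lemma \ref{sumrule} is a relative of the sum rules for $L^2$ potentials \cite{DK,De}. Positive quadratic forms from integrability were used for the transverse stability of periodic waves in \cite{HLP}; our parameter $\e$ acts as a transverse frequency. The theorem of \cite{KV} is used in Theorem \ref{forced}(b).

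Section \ref{s2} contains the function spaces, the a priori bounds and the bilinear estimate. In Section \ref{s3} we construct the Hilbert--Schmidt norms, and in Section \ref{s4} we apply them to the linearized equation. Section \ref{s5} treats \eqref{kdv} and completes the proofs.

\textbf{Notations.} We write $a\lesssim b$ for $a\le Cb$, $\|\cdot\|_p$ for the $L^p_x$ norm, and $L^pL^q$ for $L^p_tL^q_x$. A prime on a function is $\p=\p_x$. Also $k=-i\p$ and $\p^{-1}=\int_{-\infty}^x$. The numbers $N,M,L\ge1$ are dyadic. Fix an even $\varphi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. Put $P_{\le N}=\varphi(k/N)$, $P_{>N}=1-P_{\le N}$, $P_1=P_{\le1}$, and $P_N=P_{\le N}-P_{\le N/2}$ for $N\ge2$. A \emph{symbol at scale $M$} is a function $m$ supported in $M/2\le|\xi|\le2M$ with $|m^{(j)}|\lesssim_jM^{-j}$. We set $\|q\|_{H^{-1}_\kappa}=\|(\kappa^2+k^2)^{-1/2}q\|_2$. The symbol $d_f$ denotes the derivative with respect to $w$ in the direction $f$. Finally, $\delta>0$ is a small absolute constant.

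\section{Function spaces and multilinear estimates}\label{s2}
The second equation of \eqref{model} is \eqref{kdv} with $q=-v/6$ and $F=-\gamma|u|^2/6$. Equation \eqref{kdv} is invariant under
\begin{equation}\label{scale}
(q,F)\mapsto(\kappa^{-2}q,\kappa^{-4}F)(\kappa^{-3}t,\kappa^{-1}x).
\end{equation}
The $H^{-1}$ norm of the rescaled $q$ is $\kappa^{-1/2}\|q\|_{H^{-1}_\kappa}$. The norms of $F$ in $L^1L^2$ and $L^\infty L^1$ are multiplied by $\kappa^{-1/2}$ and $\kappa^{-3}$.

Since $L^1\subset H^{-1}$, the Miura map $q=w'+2w+w^2$ is a bi-Lipschitz analytic diffeomorphism from $\{\|w\|_2<10\delta\}$ onto a neighborhood of $0$ in $H^{-1}$. We always write $\mu=1+w$, so that $\|\mu\|_\infty\sim1+\|w\|_\infty$. The kernel of $(\p+2\mu)^{-1}$ is $O(e^{-|x_1-x_2|})$. This operator maps $L^1\to L^1$, $H^{-1}\to L^2$ and $L^2\to H^1$, analytically in $w\in L^2$. From $w=(\p+2+w)^{-1}q$ we see that $w$ is smooth if $q$ is. Equation \eqref{kdv} becomes the forced Gardner equation
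\begin{equation}\label{gardner}
\cE(w):=w_t+w'''-6(\mu^2-1)w'=(\p+2\mu)^{-1}F'=F+\cQ F,
\end{equation}
where $\cQ F=-2(\p+2\mu)^{-1}(\mu F)$. Note that $6(\mu^2-1)w'=(2w^3+6w^2)'$.

For $s=-1,0,1$ and $b\in\R$ define
$$\|y\|_{Y^s}=\|y\|_{H^s}+\|P_1\p^{-1}y\|_\infty,\qquad\|u\|_{X^b}=\|\langle\tau+\xi^2\rangle^b\hat u\|_{L^2_{\tau,\xi}}.$$
Then $\|\p^{-1}y\|_\infty\lesssim\|y\|_{Y^0}$. We fix $b=11/20$ and $b'=2/5$, and write $X^b_T$ for the restriction of $X^b$ to $[0,T]$. For smooth functions on $[0,T]\times\R$ let
\begin{equation}\label{defZ}
\begin{aligned}
\|F\|_{Z_0}&=\inf_{z\text{ smooth}}\big(\|z\|_{L^\infty H^1}+\|z''\|_{L^2L^\infty}+\|F-z_t-z'''\|_{L^1H^1}\big),\\
\|F\|_Z&=\|F\|_{Z_0}+\|F\|_{L^1(L^1\cap L^\infty)}.
\end{aligned}
\end{equation}

\begin{lemma}\label{stri}
Let $w$ be smooth and $w_t+w'''=g_1'+g_2+g_3$ on $[0,T]$, $T\le1$. For $\Gamma\ge1$,
$$\|w\|_{L^2L^\infty}\le C_\Gamma(\|w\|_{L^\infty L^2}+\|g_3\|_{L^1L^2})+C\Gamma^{-1/3}(\|g_1\|_{L^2L^1}+\|g_2\|_{L^2L^1}).$$
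\end{lemma}
\begin{proof}
We first claim that convolution with $h_\lambda(s,x)=\lambda|x|e^{-\lambda|sx|}$ maps $L^2L^1$ to $L^2L^\infty$, uniformly in $\lambda>0$. We have
$$\int h_\lambda(s,x)e^{-is\tau}ds=2-\frac{2\tau^2}{\tau^2+\lambda^2x^2},$$
and the last fraction is a positive definite function of $x$. Hence $\langle h_\lambda*g,g\rangle\le2\|g\|_{L^2L^1}^2$. For $g,\tilde g\ge0$ we have $2\langle h_\lambda*g,\tilde g\rangle\le\langle h_\lambda*(g+\tilde g),g+\tilde g\rangle$, and the claim follows.

Let $K(s)=e^{-s\p^3-\Gamma|s|\langle k\rangle}$ and $a\in\{1,k,\langle k\rangle\}$. For $|s|\le1$ the kernel of $aK(s)$ is
$$O\big(|s|^{-2/3}\langle\Gamma s\rangle^{-2}+|s|^{-3/4}|x|^{1/4}\langle\Gamma^2sx\rangle^{-1}\big).$$
To see this, estimate the frequencies $N\le|s|^{-1/3}$ trivially. For larger $N$ use van der Corput's lemma, with the second derivative if $|x|\sim N^2|s|$ and with the first otherwise. The first term has integral $O(\Gamma^{-1/3})$ in $s$. The second is at most $C\Gamma^{-1/2}\sum_{\lambda\in2^{\mathbb Z}}\min\{\lambda^{-1/4},\lambda^{3/4}\}h_{\lambda\Gamma^2}$. So convolution with the absolute value of the kernel has norm $O(\Gamma^{-1/3})$ from $L^2L^1$ to $L^2L^\infty$.

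Now write
$$w(t)=K(t)w(0)+\int_0^tK(t-s)(\Gamma\langle k\rangle w+g_1'+g_2+g_3)\,ds.$$
We have just estimated the terms with $g_1,g_2$. For $w(0)$ and $g_3$ use the $L^4L^\infty$ Strichartz estimate for the Airy group and the fact that $e^{-\Gamma s\langle k\rangle}$ is a contraction on $L^\infty$. Finally let $\mathcal Tg=\int_{-\infty}^tK(t-s)\Gamma\langle k\rangle g\,ds$. Then $\mathcal T\mathcal T^*$ is convolution with $\frac12\Gamma\langle k\rangle K$, so $\mathcal T$ maps $L^2L^2$ to $L^2([0,1];L^\infty)$.
\end{proof}

\begin{lemma}\label{apriori}
Let $q=\Phi(q_0,F)$ be smooth.
\begin{enumerate}
\item[(a)] If $\kappa^{1/2}\ge C(1+\|q_0\|_{H^{-1}}+\|F\|_{L^1L^2})$, then
\begin{equation}\label{kappa}
\|q\|_{L^\infty H^{-1}_\kappa}\lesssim\|q_0\|_{H^{-1}_\kappa}+\|F'\|_{L^1H^{-1}_\kappa}.
\end{equation}
After the rescaling \eqref{scale}, $\|w\|_{L^\infty L^2}\le\delta$, and $\|\mu\|_{L^2L^\infty}\lesssim1$ on time intervals of length at most one.
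\item[(b)] If $\|F\|_{L^\infty L^1}\le A$, then $\|q(t)\|_{H^{-1}}\lesssim(1+A+\|q_0\|_{H^{-1}}^2)^{3/2}e^{CAt}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Rescale. As long as $\|w\|_2\le\delta$, we have $\frac d{dt}\|w\|_2^2=2\int w\cE(w)$ and $\|\cE(w)\|_2\lesssim\|F'\|_{H^{-1}}$. A continuity argument gives \eqref{kappa} and the bound on $\|w\|_2$. Then apply Lemma \ref{stri} with $g_1=2w^3+6w^2$, $g_3=\cE(w)$ and $\Gamma$ large, noting that $\|g_1\|_1\lesssim\|\mu\|_\infty$. This proves (a).

For (b) start with $\kappa=C(1+A+\|q_0\|_{H^{-1}}^2)$, so that $\|w(0)\|_2\le\delta/2$. While $\|w\|_2\le\delta$, \eqref{gardner} gives
$$\|\cE(w)\|_1+\Big|\int w\cE(w)\Big|\lesssim\kappa^{-3}A\|\mu\|_\infty.$$
Lemma \ref{stri} with $g_2=\cE(w)$ again bounds $\|\mu\|_{L^2L^\infty}$ on unit intervals. Hence $\|w(t)\|_2^2\le\delta^2/4+C\kappa^{-3}A(1+t)$. So $\|w\|_2\le\delta$ for a time $c/A$ in the original variables. Multiplying $\kappa$ by an absolute constant restores $\|w\|_2\le\delta/2$, and we repeat. At each stage $\|q\|_{H^{-1}}\lesssim\kappa^{3/2}$.
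\end{proof}

The next estimate handles both coupling terms.

\begin{lemma}\label{bilinear}
For $T\le1$ and $u_1,u_2\in\mathcal S(\R^2)$ we have $\|u_1\bar u_2\|_{Z_0}\lesssim\|u_1\|_{X^b}\|u_2\|_{X^{b'}}$.
\end{lemma}
\begin{proof}
The norm $Z_0$ is invariant under conjugation. So it suffices to prove
$$\|u_1\bar u_2\|_{Z_0}\lesssim L_1^{1/3}L_2^{1/2}\|u_1\|_{L^2_{t,x}}\|u_2\|_{L^2_{t,x}}$$
when $\hat u_j$ is supported in $|\tau+\xi^2|\lesssim L_j$ and $L:=L_1\ge L_2$. Put $G=u_1\bar u_2$, $\sigma=\tau-\xi^3$ and $\Gamma=L^{1/2}$. Fix a small $c>0$, and let $N_0$ be a large constant times $L^{1/3}$. We choose
$$\hat z=(i\sigma+\Gamma)^{-1}\widehat{P_{>N_0}G},\qquad\text{so that}\qquad G-z_t-z'''=P_{\le N_0}G+\Gamma z.$$
Write $u_2$ as a superposition of modulated free waves, and move the modulation to $u_1$. This accounts for the factor $L_2^{1/2}$. We may thus assume $u_2=e^{it\p^2}\phi$ and $\|\phi\|_2=\|u_1\|_{L^2_{t,x}}=1$, and must bound each term by $L^{1/3}$. The Strichartz estimate gives $\|P_{\le N_0}G\|_{L^1H^1}\lesssim N_0$.

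Up to a constant,
$$\hat G=\int\hat u_1(\sigma+\xi^3-\eta^2,\xi+\eta)\overline{\hat\phi(\eta)}\,d\eta.$$
On the support of the integrand $|\sigma+\Omega|\lesssim L$, where $\Omega=\xi^3+\xi^2+2\xi\eta$. Let $H(\sigma,\xi)$ be the same integral with absolute values, restricted to $|\xi|\ge N_0$. Split $z=z_1+z_2$, where $z_1$ is defined with $(L-i\Omega)^{-1}$ under the integral in place of $(i\sigma+\Gamma)^{-1}$. Then
$$|\hat z|\lesssim\frac H{|\sigma|+\Gamma},\qquad|\hat z_2|\lesssim\frac{LH}{(|\sigma|+\Gamma)(|\sigma|+L)}.$$
We bound $\Gamma\|z\|_{L^2H^1}$, $\|z_2\|_{L^\infty H^1}$ and $\|z_2''\|_{L^2L^\infty}$ by
\begin{equation}\label{three}
\Gamma\|\xi\hat z\|_{L^2},\qquad\|\xi\hat z_2\|_{L^2_\xi L^1_\sigma},\qquad\|\xi^2\hat z_2\|_{L^1_\xi L^2_\sigma}.
\end{equation}

\emph{The region $|\sigma|>c|\xi|^3$.} For fixed $\sigma,\xi$, the variable $\eta$ lies in an interval of length $O(L/|\xi|)$. Hence $\||\xi|^{1/2}H\|_{L^2}\lesssim L^{1/2}$. By Cauchy--Schwarz, this region contributes $O(\Gamma N_0^{-5/2}L^{1/2}+N_0^{-1}L^{1/2})=O(L^{1/6})$ to \eqref{three}.

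\emph{The region $|\sigma|\le c|\xi|^3$.} Restrict $H$ to this region. There $2\eta=-\xi^2(1+O(c))$. The map $(\xi,\eta)\mapsto(\xi^3-\eta^2,\xi+\eta)$ is at most three to one, with Jacobian $|3\xi^2+2\eta|\sim\xi^2$. By duality and Cauchy--Schwarz,
\begin{equation}\label{trans}
\sup_\sigma\|\xi H\|_{L^2_\xi}\lesssim\|u_1\|_{L^2_{t,x}}\|\phi\|_2.
\end{equation}
So the first two terms of \eqref{three} are $O(\Gamma^{1/2})$ and $O(\log 2L)$. For the third, consider the part $|\sigma|+\Gamma\sim M$, and cut the $\xi$-axis into the intervals $j\le\xi^3/(M+L)<j+1$. On each of them, $\eta$ and $\xi+\eta$ lie within $O((M+L)/|\xi|)$ of $-(\xi^2\pm\xi)/2$. These ranges have bounded overlap as $j$ varies. Cauchy--Schwarz and \eqref{trans} on each interval give $\|\xi^2H\|_{L^1_\xi L^2_\sigma}\lesssim M^{1/2}(M+L)^{1/2}$ for this part. The sum over $M\gtrsim\Gamma$ contributes $O((L/\Gamma)^{1/2})$.

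\emph{The term $z_1$.} This is a bilinear multiplier at fixed time, and $\|u_1\|_{L^\infty L^2}\lesssim L^{1/2}$. Since $|\p_\xi\Omega|\sim\xi^2$ where $|\Omega|\le c|\xi|^3$, we have
$$\sup_\eta\int_{|\xi|\ge N_0}\frac{\xi^2\,d\xi}{L^2+\Omega^2}\lesssim L^{-1}.$$
Thus $\|z_1\|_{L^\infty H^1}\lesssim1$. It remains to show $\|z_1''(t)\|_\infty\lesssim\|u_1(t)\|_2$. This follows if
$$g\mapsto\int\frac{\xi^2(1-\varphi(\xi/N_0))}{\Omega+iL}\,g(\xi+\eta)\,d\xi$$
is bounded from $L^2$ to $L^2_\eta$. For $|\eta|\le N_0^2/10$, the kernel is that of a truncated Hilbert transform plus $O(1_{|\xi|\ge N_0}(\xi^{-2}+N_0^2|\xi|^{-3}))$, which is integrable. For $|\eta|>N_0^2/10$ we may drop the cutoff, since $N_0^3/L\lesssim1$. The cubic $\Omega+iL$ then has three simple nonreal roots $\xi_j(\eta)=O(|\eta|^{1/2})$, at which $|\p_\xi\Omega|\sim|\eta|$. Hence
$$\frac{\xi^2}{\Omega+iL}=\sum_j\frac{c_j(\eta)}{\xi-\xi_j(\eta)},\qquad|c_j|\lesssim1,\qquad|\p_\eta\xi_j|\le\frac12.$$
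Each term gives the Cauchy integral of $g$ at $\eta+\xi_j(\eta)$. It is dominated by the vertical maximal function of this Cauchy integral at $\eta+\operatorname{Re}\xi_j(\eta)$. That maximal operator is bounded on $L^2$, and the change of variable is bi-Lipschitz on each half-line.
\end{proof}

\section{The estimates for the Dirac operator}\label{s3}
In this section $w$ is real and smooth, $\|w\|_2\le2\delta$, and $0<\e\le1$. Let
$$J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad\sigma_3=J\sigma_1=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad D=J\p+\mu\sigma_1.$$
The operator $D$ is self-adjoint, and $D^2=-\p^2+\mu^2+\mu'\sigma_3$. We identify functions with multiplication operators. Put $\omega K=[D,K]$ and $\Lambda K=\{D,K\}=DK+KD$, and let $\omega_0K=[J\p,K]$. The maps $\omega$ and $\Lambda$ commute. For a scalar function $a$,
\begin{equation}\label{algebra}
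\omega a=a'J,\quad\omega^2a=-a''-2\mu a'\sigma_3,\quad\Lambda(a\sigma_3)=-a'\sigma_1,\quad\Lambda(a\sigma_1)=a'\sigma_3+2\mu a.
\end{equation}
On bounded operators, $(\omega+i\e)^{-1}K=-i\int_0^\infty e^{-\e s}e^{isD}Ke^{-isD}ds$. On the Hilbert--Schmidt class, $\omega$ is self-adjoint. For $\mathsf y=y_1\sigma_1+y_3\sigma_3$ with smooth $y_1,y_3$ we define
$$\|\mathsf y\|_\e=\|(\omega+i\e)^{-1}\mathsf y\|_{\HS},$$
with real inner product $\langle\cdot,\cdot\rangle_\e$. The spectral theorem gives
\begin{equation}\label{window}
\|\mathsf y\|_\e\le\max\{1,\tilde\e/\e\}\|\mathsf y\|_{\tilde\e}.
\end{equation}
Let $\cH=(\e^2-\p^2)^{-1}$, $\cG=\p\cH$ and $T_\e y=y'+4\mu\cG(\mu y)$. For real $y$ we put
$$|y|_\e=\|y\sigma_1\|_\e,\qquad|y|_\e^+=\|(T_\e y)\sigma_3\|_\e,\qquad|y|_\e^-=\inf_{y=\Xi'+e}\big(\|\Xi\sigma_3\|_\e+|e|_\e\big).$$
The kernel of $\cG$ is $-\frac12\operatorname{sgn}(x)e^{-\e|x|}$, and $\p\cG=\e^2\cH-1$ is uniformly bounded on every $L^p$. Therefore
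\begin{equation}\label{Gbound}
\|\cG(\mu y)\|_\infty+\e\|\cG(\mu y)\|_2\lesssim\|y\|_{Y^0}.
\end{equation}

\begin{lemma}\label{static}
For smooth $\mathsf y$ and real smooth $y,\Xi,f$,
\begin{gather}
\|\mathsf y\|_{L^2}\lesssim\|\mathsf y\|_\e\lesssim\e^{-1}\|\mathsf y\|_{L^2},\qquad|y|^-_\e\lesssim\e^{-1}\|y\|_{H^{-1}},\label{crude}\\
\Big|\int y\,\Xi\,dx\Big|\lesssim\e|y|_\e\|\Xi\sigma_3\|_\e,\label{dual}\\
\big|d_f|y|_\e^2\big|\lesssim\e^{-1}\|f\|_{H^1}|y|_\e|y|_\e^-.\label{vary}
\end{gather}
\end{lemma}
\begin{proof}
For a kernel $K(x_1,x_2)$ use the coordinates $p=(x_1+x_2)/2$, $r=(x_1-x_2)/2$. Split $K=K^c+K^a$ into the parts commuting and anticommuting with $J$. Then
$$\omega K=J\p_pK^c+J\p_rK^a+\mu(x_1)\sigma_1K-\mu(x_2)K\sigma_1,$$
and the last two terms exchange the two parts. Suppose that $K$ and $\omega K$ have $L^2$ norm at most $1$ on one of the half-planes $\pm r>0$. For fixed $r$ the equation bounds $\p_pK^c$ in $L^2_p+L^1_p$, which gives $\|K^c\|_{L^2_rL^\infty_p}\lesssim1$. Hence $\|\p_rK^a\|_{L^2}\lesssim1$, and so $\|K^a\|_{L^2_pL^\infty_r}\lesssim1$. Denoting by $K_\pm$ the trace of $K^a$ at $r=\pm0$, we obtain on that half-plane
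\begin{equation}\label{trace}
\|K_\pm\|_{L^2}\lesssim1,\qquad\|a(x_j)K\|_{L^2}\lesssim\|a\|_2\quad(j=1,2).
\end{equation}
The same holds with $\omega_0$ in place of $\omega$.

By Plancherel, $A_0=(\omega_0+i)^{-1}\mathsf y$ satisfies $\|A_0\|_{\HS}\lesssim\|\mathsf y\|_{L^2}$. Off the diagonal $\omega_0A_0=-iA_0$, so \eqref{trace} bounds $[\mu\sigma_1,A_0]$. Since $(\omega+i)^{-1}\mathsf y=A_0-(\omega+i)^{-1}[\mu\sigma_1,A_0]$, the upper bounds in \eqref{crude} follow from \eqref{window}. Next, $A=(\omega+i\e)^{-1}\mathsf y$ satisfies $\omega A=-i\e A$ off the diagonal, and
\begin{equation}\label{jump}
2J(A_+-A_-)=\mathsf y.
\end{equation}
With \eqref{trace}, this gives the lower bound.

Let $A,B$ correspond in this way to $y\sigma_1,\Xi\sigma_3$, and put $\Theta(a_1,a_2)=\int\tr(Ja_1a_2^*)\,dp$. Green's formula on the half-planes gives $|\Theta(A_\pm,B_\pm)|\lesssim\e\|A\|_{\HS}\|B\|_{\HS}$. The transposed kernel $B^t(x_1,x_2)=B(x_2,x_1)^T$ satisfies $\omega B^t=i\e B^t$ off the diagonal, and $(B^t)_\pm=B_\mp$. In Green's formula for $A$ and $B^t$ the interior terms cancel, so $\Theta(A_\pm,B_\mp)=0$. Now \eqref{dual} follows from \eqref{jump}.

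Finally let $y=\Xi'+e$ and $\mathsf f=f\sigma_1$. Let $B,E$ correspond to $\Xi\sigma_3,e\sigma_1$. By \eqref{algebra}, $A=E-\Lambda B$. We have $d_fA=-(\omega+i\e)^{-1}[\mathsf f,A]$ and $[\mathsf f,\Lambda B]=[\Lambda\mathsf f,B]-\omega\{\mathsf f,B\}$. Thus
$$d_fA=(\omega+i\e)^{-1}\big([\Lambda\mathsf f,B]-\omega\{\mathsf f,B\}-[\mathsf f,E]\big).$$
Here $\|\Lambda\mathsf f\|_{L^2}+\|f\|_\infty\lesssim\|f\|_{H^1}$. Using \eqref{trace} for the first term, we get \eqref{vary}.
\end{proof}

Denote the linearized Gardner operator by $\cL y=d_y\cE=y_t+y'''-6((\mu^2-1)y)'$.

\begin{lemma}\label{identities}
For real smooth $y,\Xi$,
\begin{equation}\label{sym}
\langle y\sigma_1,\Xi'\sigma_1\rangle_\e=-\langle(T_\e y)\sigma_3,\Xi\sigma_3\rangle_\e.
\end{equation}
If $w,y$ depend on time and $V=\e^2\cH(\mu y)$, then
\begin{equation}\label{energy}
\frac12\frac d{dt}|y|_\e^2=\big\langle y\sigma_1,\big(3\e^2y'+12(\mu V)'+\cL y\big)\sigma_1\big\rangle_\e+O\big(\e^{-1}\|\cE(w)\|_{H^1}|y|_\e|y|_\e^-\big).
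\end{equation}
\end{lemma}
\begin{proof}
Let $\rho=e^{-\tau D^2}$. For differential operators with Schwartz coefficients put
$$\langle K_1,K_2\rangle^\tau=\operatorname{Re}\langle\rho K_1,(\omega^2+\e^2)^{-1}\rho K_2\rangle_{\HS}.$$
The map $\Lambda$ is symmetric for this form, and $\langle\mathsf y,\mathsf z\rangle^\tau\to\langle\mathsf y,\mathsf z\rangle_\e$ as $\tau\to0$. Since $D^2$ is a Schr\"odinger operator with bounded potential, $\rho^2(x,x)=(8\pi\tau)^{-1/2}(1+O(\tau))$. So for Schwartz matrix functions $a_1,a_2$,
\begin{equation}\label{local}
\int\tr(a_1a_2^*)\,dx=0\quad\Longrightarrow\quad\langle a_1,(\omega^2+\e^2)a_2\rangle^\tau=O(\tau^{1/2}).
\end{equation}
By \eqref{algebra}, $\Lambda(y\sigma_1)=(T_\e y)\sigma_3+2(\omega^2+\e^2)\cH(\mu y)$. Pair this with $\Xi\sigma_3$ and use \eqref{local} to get \eqref{sym}.

At a given time, $\frac d{dt}|y|_\e^2$ is linear in $(w_t,y_t)$. By \eqref{vary}, it suffices to prove \eqref{energy} for the solutions of $\cE(w)=0$, $\cL y=0$ with the same values at that time. Then the Lax equation $D_t=[\mathsf P,D]$ holds, with
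$$\mathsf P=-4\p^3+3\{\mu^2+\mu'\sigma_3,\p\}-6\p.$$
Put $\chi=2\p^{-1}(\mu y)$. Then $d_y\mathsf P=-3[D^2,y\sigma_3+\chi]=-3\omega\Lambda(y\sigma_3+\chi)$. Linearizing the Lax equation gives
$$y_t\sigma_1-[\mathsf P,y\sigma_1]=3\omega^2\Lambda(y\sigma_3+\chi).$$
Let $\theta=-2\cG(\mu y)$. Then $(\chi-\theta)'=2V$ and $-2V'=\e^2\theta$. By \eqref{algebra}, $\omega^2\chi=(\omega^2+\e^2)\theta-4\mu V\sigma_3$. Therefore
\begin{equation}\label{lax}
y_t\sigma_1-[\mathsf P,y\sigma_1]=3(\omega^2+\e^2)\Lambda(y\sigma_3+\theta)+3(\e^2y+4\mu V)'\sigma_1.
\end{equation}
The skew-adjoint operators $\mathsf P(t)$ generate a unitary propagator which preserves all Sobolev spaces. Conjugation by it makes $D$ constant. So $\frac12\frac d{dt}\langle y\sigma_1,y\sigma_1\rangle^\tau$ is the pairing of $y\sigma_1$ with \eqref{lax}. In the first term we move $\Lambda$ to the left. This term tends to zero by \eqref{local}, because $\cG$ is skew and hence
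$$\int\tr\big((y'\sigma_3+2\mu y)(y\sigma_3+\theta)\big)=2\int yy'-8\int\mu y\,\cG(\mu y)=0.$$
Integrate in time and let $\tau\to0$.
\end{proof}

\begin{lemma}\label{mult}
If $m$ is a real even symbol at scale $M$, then
$$M|m(k)y|_\e^-+M^{-1}|m(k)y|_\e^+\lesssim|y|_\e+(\e M)^{-1}\|y\|_{Y^0}.$$
\end{lemma}
\begin{proof}
Let $y_s=\cos(sk)y$, $I_s=\int_0^sy_r\,dr=\frac12\int_{x-s}^{x+s}y$, and $\Xi_s=I_s'+4\cG(\mu I_s)$. Then
$$\p_sy_s=\Xi_s'-4\p\cG(\mu I_s),\qquad\p_s\Xi_s=T_\e y_s-4w\cG(\mu y_s),\qquad T_\e I_s=\Xi_s+4w\cG(\mu I_s).$$
Also $\|\mu I_s\|_2\lesssim\langle s\rangle\|y\|_{Y^0}$ and $\|I_s\|_{Y^0}+\|\mu I_s\|_{H^{-1}}\lesssim|s|\|y\|_{Y^0}$. Differentiate $|y_s|_\e^2+\|\Xi_s\sigma_3\|_\e^2$ in $s$. The main terms cancel by \eqref{sym}, and \eqref{Gbound}, \eqref{crude} give
$$\|\Xi_s\sigma_3\|_\e\le|y|_\e+C\e^{-1}|s|\langle s\rangle\|y\|_{Y^0}.$$
By Fourier inversion, $m(k)y=\int n_1(s)\p_sy_s\,ds=\int n_2(s)I_s\,ds$ with real $n_j$ and $|n_1|+M^{-2}|n_2|\lesssim\langle Ms\rangle^{-4}$. Insert the formulas for $\p_sy_s$ and $T_\e I_s$, and estimate the terms containing $\cG$ by \eqref{Gbound} and \eqref{crude}.
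\end{proof}

The next lemma gains a factor $N^{1/2}$ over \eqref{crude} for slowly modulated pieces of the potential itself.

\begin{lemma}\label{sumrule}
Let $m$ be an even or odd symbol at scale $N$, or $m=1-\varphi(\cdot/N)$. Let $j=3$ if $m$ is even and $j=1$ if $m$ is odd. For every smooth scalar $V$,
$$\|V\,(m(k)w)\,\sigma_j\|_{1/N}\lesssim N\|\mu\|_\infty\big(\|V'\|_2+N^{-1/2}\|V\|_\infty\big).$$
\end{lemma}
\begin{proof}
Put $\e=1/N$. We may assume that $\hat V$ is supported in $|\xi|\le1/8$. Indeed, the rest of $V$ is $O(\|V'\|_2)$ in $L^\infty$ and is covered by \eqref{crude}. Let
$$\Sigma=iJ,\quad\Pi_\pm=(1\pm\Sigma)/2,\quad D_1=\Sigma k+\sigma_1,\quad U_s=e^{-isD},\quad U^1_s=e^{-isD_1}.$$
Thus $D=D_1+w\sigma_1$. Let $\tilde m=1-\varphi(16k/N)$.

\emph{Step 1.} We show that $\varrho_s(x_0)=\|(U_s-U_s^1)\tilde m\delta_{x_0}\|_2$, where $\delta_{x_0}$ is the Dirac mass, satisfies
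\begin{equation}\label{rho}
\|\varrho_s\|_\infty+N^{-1/2}\|\varrho_s\|_2\lesssim\langle s/N\rangle^C.
\end{equation}
A solution $\psi(r)=U_r\psi_0$ with $\|\psi_0\|_2=1$ obeys $\p_r|\psi|^2+\p_x(|\Pi_+\psi|^2-|\Pi_-\psi|^2)=0$. Integration over one side of a characteristic gives
\begin{equation}\label{flux}
\sup_x\int|\Pi_\mp\psi(r,x\pm r)|^2dr\le1/2.
\end{equation}
The symbol of $U^1_r$ is $\sum_\pm e^{\mp irE}(1\pm D_1/E)/2$, where $E=\operatorname{sgn}(k)\langle k\rangle=k+O(1/k)$. So the kernel of $U_r^1\tilde m$ is $\sum_\pm(c_r^\pm\Pi_\pm+b_r^\pm)(x-x_0\mp r)$. Here $c^\pm_r$ has symbol $\tilde me^{\mp ir(E-k)}$, and the symbol of $b_r^\pm$ has an extra factor of order $-1$. Decompose the symbols of $c_r^\pm-c_0^\pm$ and $b_r^\pm$ dyadically. For $|r|\le|s|$ we obtain
$$|c^\pm_r|\le c^*:=|c_0^+|+C\langle s/N\rangle^C\sum_{M\ge N}N\langle Mx\rangle^{-2},\qquad|b_r^\pm|\le b^*:=C\langle s/N\rangle^C\sum_{M\ge N}\langle Mx\rangle^{-2}.$$
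Both the mass of the measure $c^*$ and $N^{1/2}\|b^*\|_2$ are $O(\langle s/N\rangle^C)$.

Now use $U_s-U_s^1=-i\int_0^sU_{s-r}w\sigma_1U_r^1dr$ and duality. Since $\sigma_1\Pi_\pm=\Pi_\mp\sigma_1$, we can apply \eqref{flux} to the terms with $c_r^\pm$. The terms with $b_r^\pm$ are estimated in $L^1_rL^2_x$. With $W(x)=\|w\|_{L^2(x-|s|,x+|s|)}$ we get
$$\varrho_s\lesssim c^**W+|s|^{1/2}\big((b^*)^2*W^2\big)^{1/2}.$$
As $\|W\|_\infty\le1$ and $\|W\|_2\lesssim|s|^{1/2}$, \eqref{rho} follows.

\emph{Step 2.} Let $S=m(2k)$ if $m$ is odd, and $S=m(2k)(\Sigma+k^{-1}\sigma_1)$ if $m$ is even. Then $S$ commutes with $D_1$, and its kernel is a measure of mass $O(1)$. Put $g=V'J+i\e V$ and $\omega_1=[D_1,\cdot]$. Then $(\omega_1+i\e)(VS)=gS$ and $(\omega+i\e)(VS)=gS+V[D,S]$. Hence
$$(\omega+i\e)^{-1}V[D,S]=\big((\omega_1+i\e)^{-1}-(\omega+i\e)^{-1}\big)(gS).$$
Since $gS=\tilde mgS\tilde m$, the Hilbert--Schmidt norm of this operator is at most
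$$\int_0^\infty e^{-\e s}\big(\|(U_{-s}-U_{-s}^1)\tilde mgS\|_{\HS}+\|(U_{-s}-U_{-s}^1)\tilde mS^*g^*\|_{\HS}\big)ds.$$
The first norm is $O(\|g\varrho_{-s}\|_2)$. The second is bounded likewise, with $\varrho_{-s}$ convolved with a finite measure. By \eqref{rho}, the integral is $O(N\|V'\|_2+N^{1/2}\|V\|_\infty)$.

\emph{Step 3.} Up to normalization, the Fourier kernel of $[D,S]=[w\sigma_1,S]$ at $(k_1,k_2)$ is $\hat w(\xi)$, $\xi=k_1-k_2$, times
$$(m(2k_2)-m(2k_1))\sigma_1\quad\text{or}\quad-i(m(2k_2)+m(2k_1))\sigma_3+\Big(\frac{m(2k_2)}{k_2}-\frac{m(2k_1)}{k_1}\Big)\sigma_1,$$
for odd and even $m$ respectively. In both cases the first term is $(c_1m(\xi)+O(\min\{1,|k_1+k_2|/N\}))\sigma_j$, with $|c_1|=2$. On kernels anticommuting with $J$, the map $\omega_0$ is multiplication by $(k_1+k_2)\Sigma$. Therefore
$$[D,S]=c_1(m(k)w)\sigma_j+\omega_0E_1+E_2,\qquad\|E_1\|_{\HS}+\|E_2\|_{\HS}\lesssim N^{-1/2}.$$
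Finally, $V\omega_0E_1=\omega(VE_1)-V'JE_1-V[\mu\sigma_1,E_1]$ and $\|V'\|_\infty\lesssim\|V\|_\infty$. So $(\omega+i\e)^{-1}V(\omega_0E_1+E_2)$ has Hilbert--Schmidt norm $O(N^{1/2}\|\mu\|_\infty\|V\|_\infty)$.
\end{proof}

\section{Estimates for the linearized Gardner equation}\label{s4}
Littlewood--Paley projections do not commute with $\cL$. We replace them by functions of the recursion operator \cite{Ol}
$$\cR=\p(-\p+2\mu)\p^{-1}(\p+2\mu)=\cR_0+\cB,\qquad\cR_0=4-\p^2,\quad\cB y=4wy+4(w\p^{-1}(\mu y))'.$$
It satisfies
\begin{equation}\label{commute}
\cL\cR=\cR\cL+d_f\cB,\qquad f=\cE(w).
\end{equation}
Indeed, if $f=0$, the four factors, from right to left, intertwine $\cL$ successively with the linearized KdV operator, its adjoint, the adjoint of $\cL$, and $\cL$ again (adjoints taken up to sign). In general, $w_t$ enters $[\cL,\cR]$ only through $\p_t\cR$.

Clearly $\|\cB y\|_{Y^{-1}}\lesssim\|w\|_2\|y\|_{Y^0}$. Let $R_N=(\cR+N^2)^{-1}$ and
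$$\|e\|_{(N)}=N^2\|e\|_{Y^{-1}}+N\|e\|_{Y^0}+\|e\|_{Y^1}.$$
A Neumann series gives
\begin{equation}\label{resolvent}
\|\cR^{-1}g\|_{Y^1}+\|R_Ng\|_{(N)}\lesssim\|g\|_{Y^{-1}},\qquad\|N^2R_Ny\|_{Y^0}\lesssim\|y\|_{Y^0}.
\end{equation}
These bounds hold for complex $w$ with $\|w\|_2<10\delta$, and the operators are holomorphic in $w$. They preserve smoothness, because $\cR_0^{-1}\cB$ gains a derivative and inherits the decay of $w$. Put
$$H_N=4N^2R_{2N}-N^2R_N.$$
A superscript $0$ refers to $w=0$. The symbol of $H_N^0$ is comparable to $\min\{\langle\xi\rangle/N,N/\langle\xi\rangle\}^2$.

\begin{lemma}\label{filter}
Let $e_N=H_N^2y-(H_N^0)^2y$ and $\|w\|_2\le2\delta$. Then
$$\sum_N\|e_N\|_{(N)}^2\lesssim\delta^2\|y\|_{Y^0}^2,\qquad\sum_N\|d_fe_N\|_{(N)}^2\lesssim\|f\|_2^2\|y\|_{Y^0}^2.$$
\end{lemma}
\begin{proof}
We prove the first bound on the complex ball $\|w\|_2<10\delta$. The second then follows from Cauchy's estimate. From $R_N-R_N^0=-R_N^0\cB R_N$ we get $\|(H_N-H_N^0)y\|_{(N)}\lesssim\delta\|y\|_{Y^0}$. In particular $\sum_N\|H_Ny\|_{Y^0}^2\lesssim\|y\|_{Y^0}^2$. This handles the first term of
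$$e_N=(H_N-H_N^0)H_Ny+H_N^0(H_N-H_N^0)y.$$
The second is bounded by two terms $\|H_N^0\cB\tilde y\|_{Y^{-1}}$, where $\tilde y$ depends on $N$ and $\|\tilde y\|_{Y^0}\lesssim\|y\|_{Y^0}$. The function $\p^{-1}(\mu\tilde y)$ is the sum of a bounded $C^{1/2}$ function and a function of bounded variation. So it is a multiplier on $H^{\pm1/4}$, with norm $O(\|y\|_{Y^0})$. Also $\|H_N^0\|_{L^1\to Y^{-1}}\lesssim N^{-1/2}$. Hence
$$\|H_N^0\cB\tilde y\|_{Y^{-1}}\lesssim\|y\|_{Y^0}\Big(N^{-1/2}\|w\|_2+\sum_M\min\{M/N,N/M\}^{1/4}\|P_Mw\|_2\Big),$$
whose $\ell^2_N$ norm is $O(\delta\|y\|_{Y^0})$.
\end{proof}

\begin{prop}\label{key}
Let $w,y$ be real and smooth, with $\|w\|_{L^\infty L^2}\le2\delta$. Then
$$\|y(t)\|_{Y^0}\lesssim\exp\Big(C\int_0^t\big(\|\mu\|_\infty^2+\|\cE(w)\|_{H^1}\big)\Big)\Big(\|y(0)\|_{Y^1}+\int_0^t\|\cL y\|_{Y^1}\Big).$$
\end{prop}
\begin{proof}
Put $f=\cE(w)$ and
$$y_N=H_N^2y,\qquad a_N=|y_N|_{1/N},\qquad\mathbf a^2=\sum_Na_N^2+\|P_1\p^{-1}y\|_\infty^2.$$
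We have $\sum_N\|(H_N^0)^2y\|_2^2\sim\|y\|_2^2$ and $\sum_NN^2\|(H_N^0)^2y\|_2^2\sim\|y\|_{H^1}^2$. For small $\delta$, \eqref{crude} and Lemma \ref{filter} give
\begin{equation}\label{coercive}
\|y\|_{Y^0}\lesssim\mathbf a\lesssim\|y\|_{Y^1}.
\end{equation}

\emph{Step 1: frequency localization.} Write $\nu=\min\{M/N,N/M\}$. For $M\ge2$ we have $P_M(H_N^0)^2=\nu^4m_{NM}(k)(H_M^0)^2$, with real even symbols $m_{NM}$ at scale $M$. Thus
\begin{equation}\label{expand}
y_N=\sum_{M\ge2}\nu^4m_{NM}(k)y_M+\tilde e_N,\qquad\tilde e_N=e_N+P_1(H_N^0)^2y-\sum_{M\ge2}\nu^4m_{NM}(k)e_M.
\end{equation}
Define $c_N=\|\tilde e_N\|_{(N)}+\sum_M\nu^2(a_M+\|y_M\|_{Y^0})$. Since $\|\cdot\|_{(N)}\le\nu^{-2}\|\cdot\|_{(M)}$, Lemma \ref{filter} shows that $\sum_Nc_N^2\lesssim\mathbf a^2$. We claim
\begin{equation}\label{strong}
N|y_N|_{1/N}^-+N^{-1}|y_N|_{1/N}^++N^{-1}\|y_N'\|_2\lesssim c_N.
\end{equation}
The last term is immediate from \eqref{expand}. For the first two, apply Lemma \ref{mult} and $|y_M|_{1/N}\le\nu^{-1}a_M$ to the sum in \eqref{expand}. For $\tilde e_N$ use \eqref{Gbound} and \eqref{crude}.

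\emph{Step 2: the nonlocal term.} Fix $N$. Let $\e=1/N$, $V=\e^2\cH(\mu y_N)$ and $[V]=\|V'\|_2+\e\|V\|_2$. Then
$$\|V\|_\infty\lesssim N^{1/2}[V],\qquad[V]^2\sim N^{-2}\int V\mu y_N.$$
Insert \eqref{expand} in this integral. The term $\tilde e_N$ gives at most $\|\mu\|_\infty[V]c_N$. For $m=m_{NM}$ we have $\|m(k)(V\mu)-Vm(k)w\|_2\lesssim\|V'\|_2$, because $|V(x+r)-V(x)|\le|r|^{1/2}\|V'\|_2$. So \eqref{dual} and Lemma \ref{sumrule}, both at scale $M$, give
$$\Big|\int V\mu\,m(k)y_M\Big|\lesssim\big(\|V'\|_2+M^{-1}\|V(m(k)w)\sigma_3\|_{1/M}\big)a_M\lesssim\nu^{-1/2}\|\mu\|_\infty[V]a_M.$$
It follows that
\begin{equation}\label{Vbound}
[V]\lesssim N^{-2}\|\mu\|_\infty c_N.
\end{equation}
Now decompose
$$(\mu V)'=(VP_{>N}w)'+\sum_{2\le M\le N}VP_Mw'+\big(VP_1w'+V'(1+P_{\le N}w)\big).$$
By Lemma \ref{sumrule} and \eqref{window},
$$\|V(P_{>N}w)\sigma_3\|_\e\lesssim N\|\mu\|_\infty[V],\qquad|VP_Mw'|_\e\le\frac NM|VP_Mw'|_{1/M}\lesssim N^{3/2}M^{1/2}\|\mu\|_\infty[V].$$
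By \eqref{crude}, the last bracket has $|\cdot|_\e$ norm $O(N^{3/2}\|\mu\|_\infty[V])$. We pair the first term with $y_N$ using \eqref{sym} and \eqref{strong}, and the others using Cauchy--Schwarz. With \eqref{Vbound} this yields
\begin{equation}\label{cross}
|\langle y_N\sigma_1,(\mu V)'\sigma_1\rangle_\e|\lesssim N^2\|\mu\|_\infty[V]c_N\lesssim\|\mu\|_\infty^2c_N^2.
\end{equation}

\emph{Step 3: summation.} By \eqref{commute}, $\cL y_N=H_N^2\cL y+d_fe_N$. So \eqref{crude} and Lemma \ref{filter} give
$$\Big(\sum_N|\cL y_N|_{1/N}^2\Big)^{1/2}\lesssim\|\cL y\|_{Y^1}+\|f\|_2\,\mathbf a.$$
Also $N^{-2}|y_N'|_{1/N}\lesssim c_N$ by \eqref{crude} and \eqref{strong}. For the low frequencies, the definition of $\cL$ gives $\|\p_tP_1\p^{-1}y\|_\infty\lesssim\|\mu\|_\infty\|y\|_2+\|\cL y\|_{Y^1}$. Apply \eqref{energy} to each $y_N$, use \eqref{strong} and \eqref{cross}, and sum. In integrated form we obtain
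$$\frac d{dt}\mathbf a^2\lesssim(\|\mu\|_\infty^2+\|f\|_{H^1})\mathbf a^2+\mathbf a\|\cL y\|_{Y^1}.$$
Gronwall's inequality and \eqref{coercive} finish the proof.
\end{proof}

The force $|u|^2$ need not be in $L^1H^1$. We remove its rough part by a change of unknown.

\begin{prop}\label{gauge}
Let $w,z,y$ be real and smooth, with $\|w\|_{L^\infty L^2}\le\delta$ and $\|z\|_{L^\infty Y^1}\le c\delta$ for a small absolute $c$. Put $F_0=z_t+z'''$ and
$$n(t)=\|\mu\|_\infty^2+\|z''\|_\infty^2+\|\cE(w)\|_{Y^0}+\|\cE(w)-F_0\|_{Y^1}.$$
Then $\|y(t)\|_2\le C(\|y(0)\|_{Y^1}+\int_0^t\|\cL y\|_{Y^1})$, where $C$ depends only on a bound for $\int_0^Tn$.
\end{prop}
\begin{proof}
At each time, solve the ordinary differential equation
$$\p_\theta w^\theta=-B,\qquad B=\cR^{-1}\cR_0z,\qquad w^0=w,\quad0\le\theta\le1,$$
where $\cR$, and below $\cB,\cL,\mu$, are evaluated at $w^\theta$. By \eqref{resolvent}, the vector field and its derivative are $O(c\delta)$ as maps from the $L^2$ ball to $Y^1$. So the solution exists and $\|w^\theta-w\|_{Y^1}\le\delta$. It is smooth, since $B=z-\cR_0^{-1}\cB B$ gives linear bounds in weighted Sobolev spaces, by induction on the order.

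Let $g^\theta=\cE(w^\theta)-(1-\theta)F_0$. Then $\p_\theta g^\theta=F_0-\cL B$. Applying \eqref{commute} to $B$, we find
\begin{equation}\label{ode}
\p_\theta g^\theta=\cR^{-1}\Big(\cB F_0+6\big((\mu^2-1)\cR_0z\big)'+\big(d_{(1-\theta)F_0+g^\theta}\cB\big)B\Big).
\end{equation}
The bracket is $O(n+\|g^\theta\|_2)$ in $Y^{-1}$. Hence $\|g^\theta\|_{Y^1}\lesssim n$, and in particular $\|\cE(w^1)\|_{H^1}\lesssim n$.

Now replace $w$ by $w+sy$, keep $z$ fixed, and differentiate at $s=0$. The function $y^\theta=\p_sw^\theta$ satisfies $\|y^\theta-y\|_{Y^1}\le\frac12\|y\|_2$. Differentiating \eqref{ode} gives $\|\p_\theta\p_sg^\theta\|_{Y^1}\lesssim\|\p_sg^\theta\|_{Y^1}+n\|y\|_2$. Since $\p_sg^\theta=\cL_{w^\theta}y^\theta$, we get
$$\|\cL_{w^1}y^1\|_{Y^1}\lesssim\|\cL_wy\|_{Y^1}+n\|y\|_2.$$
Apply Proposition \ref{key} to $(w^1,y^1)$, and then Gronwall's inequality.
\end{proof}

\section{Estimates for the forced KdV equation}\label{s5}
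We will use the elementary energy estimate
\begin{equation}\label{L2}
\|q_1-q_2\|_{L^\infty L^2}\le e^{3\|q_2'\|_{L^1L^\infty}}\big(\|q_1(0)-q_2(0)\|_2+\|h_1-h_2\|_{L^1L^2}\big)
\end{equation}
for solutions $q_j\in C_tH^1$ of $\p_tq_j+q_j'''=6q_jq_j'+h_j$.

\begin{proof}[\textbf{Proof of Theorem \ref{forced}}]
Join the two pairs of data and forces by a segment, with direction $(\phi',\dot F)$. Rescale by \eqref{scale} with $\kappa=C(1+R)^2$. The constants below may depend on $R$.

Consider a point of the segment, with force $F$. Lemma \ref{apriori}(a) applies. Take an almost optimal real $z$ in \eqref{defZ} before rescaling. It becomes $\kappa^{-1}z(\kappa^{-3}t,\kappa^{-1}x)$, which is $O(\kappa^{-1/2}R)$ in $L^\infty H^1$. Proposition \ref{gauge} now applies with $P_{>1}z$, because
$$\cE(w)-(\p_t+\p^3)P_{>1}z=P_1F+P_{>1}(F-z_t-z''')+\cQ F$$
and $\|\cQ F\|_{Y^1}\lesssim\|F\|_{L^1\cap L^\infty}$.

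The factorization of $\cR$ gives $(\p+2\mu)^{-1}\p=\cR^{-1}\p(2\mu-\p)$. So the derivative $y$ of $w$ along the segment satisfies
$$y(0)=\cR^{-1}(2\mu\phi-\phi')',\qquad\cL y=\cR^{-1}(2\mu\dot F-\dot F')'+(d_y\cQ)F.$$
For any real smooth $\zeta$, put $B=\cR^{-1}\zeta'$. By \eqref{commute},
$$\cL(y-B)=\cR^{-1}\Big(\big(2\mu\dot F-\dot F'-\zeta_t-\zeta'''+6(\mu^2-1)\zeta'\big)'+(d_{\cE(w)}\cB)B\Big)+(d_y\cQ)F.$$
Here $\|B\|_{Y^1}\lesssim\|\zeta\|_2$ and $\|(d_y\cQ)F\|_{Y^1}\lesssim\|y\|_2\|F\|_{L^1\cap L^\infty}$. Proposition \ref{gauge} and Gronwall's inequality give
\begin{equation}\label{master}
\|y\|_{L^\infty L^2}\lesssim\|\phi\|_{H^1}+\|\zeta\|_{L^\infty L^2}+\|\zeta'\|_{L^2L^\infty}+\|2\mu\dot F-\dot F'-\zeta_t-\zeta'''\|_{L^1L^2}.
\end{equation}
Take $\zeta=-\dot z'$, with $\dot z$ almost optimal for $\dot F$ in \eqref{defZ}. Integration along the segment proves (a).

For (b), let $q_{0,n}$ be smooth and Cauchy in $H^{-1}$. We must show that $\Phi(q_{0,n},F)$ is Cauchy in $L^\infty H^{-1}$. We approximate the force by finitely many kicks. Divide $[0,T]$ into $\ell$ equal intervals $I_j$ with midpoints $t_j$, and let
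$$F_j=\int_{I_j}F\,dt,\qquad F^{\ell,\eta}=\sum_j\psi_\eta(t-t_j)F_j,$$
where $\psi_\eta\ge0$ is a mollifier of width $\eta\ll T/\ell$. Join $F^{\ell,\eta}$ to $F$ by a segment, with the data $q_{0,n}$ fixed. Every Schwartz seminorm of these forces is uniformly bounded in $L^1_t$, so \eqref{master} holds uniformly. The Miura relation gives $\|P_{>M}w\|_2\lesssim\|q\|_{H^{-1}_M}+M^{-1/2}$. By \eqref{kappa}, there are numbers $o_M\to0$ with $\|P_{>M}w\|_{L^\infty L^2}\le o_M$ for all these solutions.

We have $\dot F=\Psi_t$ with $\|\Psi\|_{L^\infty H^5}\lesssim1/\ell$. Choose $\zeta=2(1+P_{\le M}w)\Psi-\Psi'$. The last function in \eqref{master} is then
$$2\dot FP_{>M}w-2\Psi P_{\le M}w_t-\zeta''',$$
and $\|P_{\le M}w_t\|_{L^1L^2}\le C_M$ by \eqref{gardner}. Therefore, uniformly in $n$ and $\eta$,
\begin{equation}\label{kick}
\|\Phi(q_{0,n},F)-\Phi(q_{0,n},F^{\ell,\eta})\|_{L^\infty H^{-1}}\lesssim o_M+C_M/\ell.
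\end{equation}
Let $q_n^\ell$ start from $q_{0,n}$, follow the unforced KdV flow, and jump by $F_j'$ at $t_j$. For fixed $n,\ell$, the function
$$q_n^\ell+\sum_j\Big(\int_0^t\psi_\eta(s-t_j)\,ds-1_{t>t_j}\Big)F_j'$$
solves \eqref{kdv} with force $F^{\ell,\eta}$, up to an error $O(\eta)$ in $L^1L^2$. By \eqref{L2} we may let $\eta\to0$ and replace $\Phi(q_{0,n},F^{\ell,\eta})$ by $q_n^\ell$ in \eqref{kick}. For fixed $\ell$, the sequence $q_n^\ell$ is Cauchy in $L^\infty H^{-1}$ by the theorem of Killip--Vi\c san. Choose $M$ large and then $\ell$ large.
\end{proof}

\begin{prop}\label{product}
Let $T\le1$, and let $q_j=\Phi(q_{0,j},F_j)$ be smooth with $\|q_{0,j}\|_{H^{-1}},\|F_j\|_Z\le R$. Then
$$\|1_{[0,T]}(q_1-q_2)u\|_{X^{-b'}}\le C_R\Delta\|u\|_{X^b},\qquad\Delta=\|q_1-q_2\|_{L^\infty H^{-1}}+\|F_1-F_2\|_Z.$$
\end{prop}
\begin{proof}
By duality, Lemma \ref{bilinear} and the embedding $X^{b'}\subset L^4_{t,x}$, it suffices to prove
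$$\Big|\int_0^T\!\!\int(q_1-q_2)G\Big|\le C_R\Delta(\|G\|_{Z_0}+\|G\|_{L^2_{t,x}}).$$
We may rescale as above. With $y=w_1-w_2$ we have $q_1-q_2=y'+(\mu_1+\mu_2)y$. By Lemma \ref{apriori}(a), the second term is $O(\Delta)$ in $L^2_{t,x}$. By the same lemma and \eqref{gardner},
$$y_t+y'''=g_1'+g_3,\qquad\|y\|_{L^\infty L^2}+\|g_1\|_{L^2L^1}+\|g_3\|_{L^1L^2}\le C_R\Delta.$$
If $G=z_t+z'''+r$, integration by parts gives
$$\iint yG'=\iint yr'+\Big[\int yz'\Big]_0^T+\iint g_1z''-\iint g_3z'.$$
Take the infimum over $z$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
By the symmetry $(u,v)\mapsto(\bar u,v)(-t,-x)$ we only consider $t\ge0$. Let $T\le1$. For smooth $q_0,u$ put $q[q_0,u]=\Phi(q_0,-\gamma|u|^2/6)$. Lemma \ref{bilinear} and the Strichartz estimates give $\|u_1\bar u_2\|_Z\lesssim\|u_1\|_{X^b_T}\|u_2\|_{X^b_T}$. By Theorem \ref{forced} and Proposition \ref{product} (used also with $q_2=0$), the map
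$$(q_0,u)\mapsto\big(q[q_0,u],\,1_{[0,T]}q[q_0,u]u\big)$$
extends continuously from $H^{-1}\times X^b_T$ to $C([0,T];H^{-1})\times X^{-b'}$. On bounded sets it is bounded, and Lipschitz in $u$, uniformly in $T$. The cubic term is controlled in $L^2_{t,x}$, since $X^b\subset L^6_{t,x}$. The Duhamel operator maps $X^{-b'}$ to $X^b_T$ with norm $O(T^{1-b-b'})=O(T^{1/20})$ \cite{GTV}. Hence
\begin{equation}\label{fixed}
u=e^{it\p^2}u_0-i\int_0^te^{i(t-s)\p^2}\big(-6\alpha q[q_0,u]u+\beta|u|^2u\big)ds
\end{equation}
is solved by contraction in $u$, with $T$ depending only on a bound for $\|u_0\|_2+\|q_0\|_{H^{-1}}$. The pair $(u,v)=(u,-6q[q_0,u])$ depends continuously on the data. The semigroup property of $\Phi$ passes to the extension. So we may restart on short intervals, and the solution of \eqref{fixed} is unique in $X^b_T$.

Now let the data be in $H^1\times H^1$. By \cite{CL} there is a local solution in $C_t(H^1\times H^1)$, with lifespan depending on the norm of the data. It lies in the corresponding Bourgain spaces, so $v'\in L^4L^\infty$ locally in time. It conserves $\|u\|_2$ and
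$$\int\alpha v^2+2\gamma\operatorname{Im}(u\bar u'),\qquad\int\gamma|u'|^2+\frac\alpha2(v')^2-\frac\alpha6v^3+\alpha\gamma v|u|^2+\frac{\beta\gamma}2|u|^4.$$
The equation shows that $u,u'\in X^1_T$. Approximate $u$ in this norm, and $q_0$ in $L^2$, by smooth functions. Then \eqref{L2} shows that $-v/6=q[q_0,u]$. Thus this solution is the one given by \eqref{fixed}. The same approximation and Lemma \ref{apriori}(b) give \eqref{growth} during its lifespan $[0,T^*)$.

Suppose $T^*<\infty$. By \eqref{growth} and the local theory above, $u\in L^4([0,T^*);L^\infty)$. The conservation laws and the Gagliardo--Nirenberg inequality give $\|v\|_2^2\lesssim1+\|u'\|_2$, and then $\|v'\|_2\lesssim1+\|u'\|_2$, whatever the signs of the constants. Hence
$$\frac d{dt}\|u'\|_2\lesssim\|v'\|_2\|u\|_\infty+\|u\|_\infty^2\|u'\|_2\lesssim(1+\|u\|_\infty^2)(1+\|u'\|_2).$$
So the $H^1\times H^1$ norm stays bounded, a contradiction. The regular solutions are therefore global. By \eqref{growth}, on a bounded set of data in $L^2\times H^{-1}$ any finite time is reached in a fixed number of local steps. Each step is continuous in $L^2\times H^{-1}$, and the theorem follows by density.
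\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{range}}]
Let $-1<s<-1/2$. The usual bilinear Strichartz estimate gives $\||u|^2\|_{L^2H^{1/2}}\lesssim\|u\|_{X^b_T}^2$, so $\|F'\|_{L^1H^{-1}_\kappa}\lesssim\kappa^{-1/2}$ on bounded time intervals. Estimate \eqref{kappa} passes to our solutions. For large $N$ it yields
$$\|P_{>N}q(t)\|_{H^s}^2\lesssim\sum_{M\ge N}M^{2+2s}\|q(t)\|_{H^{-1}_M}^2\lesssim\sum_{M\ge N}M^{2+2s}\|q_0\|_{H^{-1}_M}^2+N^{1+2s}.$$
The right side tends to zero as $N\to\infty$, uniformly on compact sets of data in $L^2\times H^s$. So continuity in time and in the data improves from $H^{-1}$ to $H^s$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BCZ1} Y. Ban, J. Chen, Y. Zhang, \emph{Local well-posedness for the Schr\"odinger-KdV system in $H^{s_1}\times H^{s_2}$}, arXiv:2411.10975.
\bibitem{BCZ2} Y. Ban, J. Chen, Y. Zhang, \emph{Local well-posedness for the Schr\"odinger-KdV system in $H^{s_1}\times H^{s_2}$, II}, arXiv preprint, 2024.
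\bibitem{BOP} D. Bekiranov, T. Ogawa, G. Ponce, \emph{Weak solvability and well-posedness of a coupled Schr\"odinger-Korteweg de Vries equation for capillary-gravity wave interactions}, Proc. Amer. Math. Soc. 125 (1997).
\bibitem{BK} T. Buckmaster, H. Koch, \emph{The Korteweg-de Vries equation at $H^{-1}$ regularity}, Ann. Inst. H. Poincar\'e C 32 (2015).
\bibitem{CCT} M. Christ, J. Colliander, T. Tao, \emph{Asymptotics, frequency modulation, and low regularity ill-posedness for canonical defocusing equations}, Amer. J. Math. 125 (2003).
\bibitem{CHT} J. Colliander, J. Holmer, N. Tzirakis, \emph{Low regularity global well-posedness for the Zakharov and Klein-Gordon-Schr\"odinger systems}, Trans. Amer. Math. Soc. 360 (2008).
\bibitem{CL} A. J. Corcho, F. Linares, \emph{Well-posedness for the Schr\"odinger-Korteweg-de Vries system}, Trans. Amer. Math. Soc. 359 (2007).
\bibitem{CLS} S. Correia, F. Linares, J. D. Silva, \emph{Sharp local well-posedness for the Schr\"odinger-Korteweg-de Vries system}, arXiv:2408.10028.
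\bibitem{DK} P. Deift, R. Killip, \emph{On the absolutely continuous spectrum of one-dimensional Schr\"odinger operators with square summable potentials}, Comm. Math. Phys. 203 (1999).
\bibitem{De} S. Denisov, \emph{On the existence of wave operators for some Dirac operators with square summable potential}, Geom. Funct. Anal. 14 (2004).
\bibitem{GTV} J. Ginibre, Y. Tsutsumi, G. Velo, \emph{On the Cauchy problem for the Zakharov system}, J. Funct. Anal. 151 (1997).
\bibitem{GW} Z. Guo, Y. Wang, \emph{On the well-posedness of the Schr\"odinger-Korteweg-de Vries system}, J. Differential Equations 249 (2010).
\bibitem{HLP} M. Haragus, J. Li, D. E. Pelinovsky, \emph{Counting unstable eigenvalues in Hamiltonian spectral problems via commuting operators}, arXiv:1609.05125.
\bibitem{Ka} T. Kato, \emph{On the Cauchy problem for the (generalized) Korteweg-de Vries equation}, Adv. Math. Suppl. Stud. 8 (1983).
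\bibitem{KV} R. Killip, M. Vi\c san, \emph{KdV is well-posed in $H^{-1}$}, Ann. of Math. 190 (2019).
\bibitem{KVZ} R. Killip, M. Vi\c san, X. Zhang, \emph{Low regularity conservation laws for integrable PDE}, Geom. Funct. Anal. 28 (2018).
\bibitem{KKL} F. Klaus, H. Koch, B. Liu, \emph{Well-posedness for the KdV hierarchy}, arXiv preprint, 2023.
\bibitem{KT} H. Koch, N. Tzvetkov, \emph{On the local well-posedness of the Benjamin-Ono equation in $H^s(\R)$}, Int. Math. Res. Not. (2003).
\bibitem{Mo} L. Molinet, \emph{A note on ill posedness for the KdV equation}, Differential Integral Equations 24 (2011).
\bibitem{Ol} P. J. Olver, \emph{Evolution equations possessing infinitely many symmetries}, J. Math. Phys. 18 (1977).
\bibitem{Sh} M. Shan, \emph{Global attractors for the weakly damped forced periodic KdV equation in $H^{-1}$}, arXiv:2611.40485.
\bibitem{Ts} M. Tsutsumi, \emph{Well-posedness of the Cauchy problem for a coupled Schr\"odinger-KdV equation}, GAKUTO Internat. Ser. Math. Sci. Appl. 2 (1993).
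\bibitem{Wu} Y. Wu, \emph{The Cauchy problem of the Schr\"odinger-Korteweg-de Vries system}, Differential Integral Equations 23 (2010).
\end{thebibliography}
\end{document}
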